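\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Conformal eigenvalues in high dimensions]{Extremals for all but boundedly many of the first $n+2$ conformal eigenvalues of the GJMS operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

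\begin{abstract}
Let $P_g^s$ be the GJMS operator of order $2s$ of a closed manifold $(M,g)$ of dimension $n>2s$. Humbert, Petrides and Premoselli proved that the infimum over $[g]$ of a renormalised positive eigenvalue of $P_g^s$ is attained if it satisfies a strict gap condition. We prove that this condition holds for all but $C(s)$ of the first $n+2$ positive eigenvalues as soon as $(M,g)$ is not locally conformally flat. The constant $C(s)$ depends on neither the manifold nor its dimension, and $P_g^s$ may have negative eigenvalues and a kernel. For such manifolds, existence was known only for a number of indexes that stays bounded as $n\to+\infty$. We also show that, for all $n$, $s$ and every index, the gap condition is equivalent to the compactness of all minimising sequences. The main step is a description of the extremals of the round sphere by estimates that are uniform in the dimension.
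\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

\subsection{Conformal eigenvalues}

Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge3$, let $s<\frac n2$ be a positive integer and set $p=\frac n{2s}$. The GJMS operator $P_g^s$ of \cite{GJMS} is self-adjoint, has leading part $\Delta_g^s$, where $\Delta_g=-\mathrm{div}_g\nabla$, and satisfies
$$P^s_{h}f=u^{-\frac{n+2s}{n-2s}}P_g^s(uf)\quad\text{ if } h=u^{\frac4{n-2s}}g .$$
Denote its eigenvalues by $\lambda_1(g)\le\lambda_2(g)\le\cdots$, and let $k_+$ be the index of the first positive one. For $k\ge k_+$ the $k$-th \emph{conformal eigenvalue} is
$$\La_k^s(M,[g])=\inf_{h\in[g]}\lambda_k(h)\mathrm{Vol}(M,h)^{\frac{2s}n}.$$
For $s=1$ these generalisations of the Yamabe invariant were introduced by Ammann and Humbert \cite{AH}. We write, for $j\ge1$,
$$a_j=\La^s_{k_+-1+j}(M,[g])^p,\qquad b_j=\La_j^s(\Sn)^p,\qquad a_0=b_0=0,$$
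where $\Sn$ carries the round conformal class, and we define
\begin{equation}\label{defX}
X^s_{k_+-1+j}(M,[g])^p=\min_{0\le i<j}\big(a_i+b_{j-i}\big).
\end{equation}
By Corollary \ref{cor:dec} below, this is the threshold considered by Humbert, Petrides and Premoselli in \cite{HPP}. Their main theorem, \cite[Theorem 1.2]{HPP}, states that $\La_k^s\le X_k^s$, and that $\La_k^s$ is attained at a possibly singular metric if
\begin{equation}\label{gap}
\La_k^s(M,[g])<X_k^s(M,[g])
\end{equation}
and if
\begin{equation}\label{UC}
\text{no nonzero element of $\ker P_g^s$ vanishes on a set of positive measure.}
\end{equation}

Condition \eqref{gap} is hard to check, because it involves the numbers $b_j$, which are not known in general. On manifolds that are not locally conformally flat it was verified for $k=k_+=1$ in \cite{Aubin,MV}, and for $k=2$, $s=1$ in \cite{AH}, under restrictions on $n$. It is verified in \cite[Theorems 1.8 and 1.9]{HPP} for $k=k_+$, again under restrictions on $n$, and in \cite[Theorem 1.11]{HPP} for $k<k_n$ when $P_g^s$ is coercive and $n\ge2s+9$. Here $k_n$ is the least $k\ge2$ for which $\La_k^s(\Sn)$ is attained. Since $k_n\le8$ for large $n$ by \cite[Proposition 7.3]{HPP}, this covers at most seven indexes. The sequel \cite{HPP2} gives further extremals for $s=1$ under additional assumptions: either smallness of $\La^1_1(M,[g])$, or a gap at infinity for which no example is given. Some restriction is necessary, since $\La_2^1$ is not attained near the round metric when $3\le n\le10$, see \cite{PV}.

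\subsection{Generalised eigenvalues}

For $V\in L^p(M)$, let $N(P_g^s-V)$ be the number of nonpositive eigenvalues of $P_g^s-V$. It is the largest dimension of a subspace of $H^s(M)$ on which the quadratic form of $P_g^s-V$ is nonpositive. If $\beta\in L^p(M)$ is nonnegative and nonzero and $k\ge k_+$, we set
\begin{equation}\label{defla}
\lambda_k(\beta)=\inf\big\{t>0:\ N(P_g^s-t\beta)\ge k\big\}.
\end{equation}
For smooth $\beta>0$ this is $\lambda_k(\beta^{1/s}g)$. Under \eqref{UC}, hence whenever $s=1$ or $\ker P_g^s=\{0\}$, it agrees with the definition of \cite{HPP} (Remark \ref{rem:def}). We say that $\La_k^s(M,[g])$ is \emph{attained} if it equals $\lambda_k(\beta)$ for some $\beta$ with $\|\beta\|_p=1$, and we call such a $\beta$ an \emph{extremal}. A \emph{minimising sequence} satisfies $\|\beta_m\|_p=1$ and $\lambda_k(\beta_m)\to\La_k^s(M,[g])$.

\subsection{Statement of the main results}

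Our main result removes assumption \eqref{gap} for a number of indexes which grows linearly with the dimension.

\begin{theo}\label{th:main}
For every $s\ge1$ there is an integer $L=L(s)$ with the following property. Let $(M,g)$ be a closed manifold of any dimension $n>2s$ which is not locally conformally flat. Then, for all
$$k\in\{k_+,\dots,k_++n+1\}$$
outside a union of three intervals of $L$ consecutive integers, the strict inequality \eqref{gap} holds and $\La_k^s(M,[g])$ is attained at a H\"older continuous $\beta$. In particular, at least $n+2-3L$ conformal eigenvalues are attained. If $n\ge L$, no index $k<k_+-1+k_n$ is exceptional.
\end{theo}

Nothing is assumed on the sign or the kernel of $P_g^s$, or on the size of $\La^s_{k_+}(M,[g])$. In large dimensions, the last assertion contains \cite[Theorem 1.11]{HPP} and extends it to non-coercive operators.

One would like the exceptional set to be empty for large $n$, and we do not prove this. An exception can only be caused by an extremal of $\La^s_\ell(\Sn)$ with $k_n\le\ell<L$, and our analysis does not describe these. The constant $L$ is also large, so the theorem says nothing in low dimensions.

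The second result holds in every dimension and for every index. The existence proof in \cite{HPP} follows one specially constructed minimising sequence. We show that \eqref{gap} controls all of them, and that it is the exact condition for this.

\begin{theo}\label{th:comp}
Let $(M,g)$ be a closed manifold of dimension $n>2s$ and let $k\ge k_+$. Then $0<\La_k^s(M,[g])\le X_k^s(M,[g])$, and \eqref{gap} holds if and only if every minimising sequence has a subsequence which converges in $L^p(M)$. The limit is then an extremal. Every extremal is H\"older continuous.
\end{theo}

For the Laplacian of $\R^n$, arbitrary optimising sequences were described by Frank, Gontier and Lewin \cite{FGL}, whose formulation in terms of potentials we borrow. See \cite{LZ} for the fractional Laplacian.

\subsection{Conformal eigenvalues of the round sphere}

By \cite[Theorem 1.7]{HPP}, at least one of $\La_3^s(\Sn),\dots,\La_{n+1}^s(\Sn)$ is attained if $n\ge2s+5$. The first step towards Theorem \ref{th:main} gives more in large dimensions.

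\begin{theo}\label{th:sphere}
Let $n\ge6s$ and $2\le k\le n+2$. Then
$$e^{-\frac{45}{\ln k}}\Big(\frac{n+2s}{n-2s}\Big)^{p}\le\frac{b_k}{b_1}\le\Big(\frac{n+2s}{n-2s}\Big)^{p}.$$
There is an absolute constant $k_0$ such that $\La_k^s(\Sn)$ is attained for all $k_0\le k\le n+2$.
\end{theo}

\subsection{Strategy of proof and outline of the paper}

In Section \ref{sec:var} we prove Theorem \ref{th:comp}. We also show that, when \eqref{gap} fails, $a_j$ splits into an attained $a_i$ and attained $b_\ell$'s. To rule this out, one concentrates an extremal of $b_\ell$ at a point where the Weyl tensor is nonzero, as Aubin \cite{Aubin} did for $\ell=1$. The difficulty is that this extremal is unknown and that its eigenvalue is in general multiple. At scale $\ve$ the curvature splits the eigenvalue at order $\ve^2$, whereas Aubin's gain has order $\ve^4$.

In Section \ref{sec:sphere} we show that, for $\ell\le n+2$ large, every extremal of $b_\ell$ is close to a round metric. We deduce that the products of its low eigenfunctions are linearly independent, with a bound that does not depend on $n$. The splitting can therefore be undone by a change of conformal factor of controlled size. This is where the range of indexes matters, since products of spherical harmonics of degree two are linearly dependent.

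In Section \ref{sec:test} we average over all rotations of the bubble. The terms of order $\ve^2$ and $\ve^3$ disappear, and undoing the splitting costs only a small fraction of the gain at order $\ve^4$. Theorem \ref{th:main} follows in Section \ref{sec:proof}: each exceptional index forces $(a_j)$ to increase by $2b_1$ within $L$ steps, while $a_{n+2}<8b_1$.

\section{Variational theory: proof of Theorem \ref{th:comp}}\label{sec:var}

\subsection{Potentials}
Write $P=P_g^s$ and $\kappa=k_+-1=N(P)$. We have, for $j\ge0$,
\begin{equation}\label{pot}
a_j=\inf\Big\{\int_MV^pdv_g:\ V\ge0,\ N(P-V)\ge\kappa+j\Big\}.
\end{equation}
Indeed, $V=\lambda_{\kappa+j}(\beta)\beta$ is admissible for $j\ge1$. Conversely, let $V$ be admissible and $\delta>0$. Then $P-V-\delta$ is negative definite on a space of dimension $\kappa+j$, and this persists if $V+\delta$ is replaced by a smooth positive approximation. Thus extremals and minimising sequences correspond, after normalisation, to minimisers and minimising sequences of \eqref{pot}. The value $a_0=0$ is attained at $V=0$. The problem is conformally invariant, $V$ becoming $e^{-2sf}V$ when $g$ becomes $e^{2f}g$.

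\begin{rem}\label{rem:def}
In \cite{HPP}, $\lambda_k(\beta)$ is the min-max of $\int uPu/\int\beta u^2$ over the $k$-dimensional spaces of smooth functions on which $u\mapsto\beta^{1/2}u$ is injective. This value is at least \eqref{defla}. Assume \eqref{UC} and let $t>t'>\lambda_k(\beta)$. Then $P-t\beta$ is negative definite on the nonpositive spectral space of $P-t'\beta$, because a null vector would satisfy $\beta u=0$ and $Pu=0$. A generic small perturbation of a $k$-dimensional subspace is admissible in the min-max, so the two definitions agree.
\end{rem}

The next two lemmas are versions of \cite[Propositions 6.3 and 4.2]{HPP}.

\begin{lemme}\label{lem:sub}
For $i\ge0$ and $\ell\ge1$ we have $a_{i+\ell}\le a_i+b_\ell$. If equality holds, $a_{i+\ell}$ has a minimising sequence with no convergent subsequence.
\end{lemme}

\begin{proof}
Fix $x_0\in M$. Since $n>2s$, smooth functions vanishing near $x_0$ are dense in $H^s(M)$. Hence there is an almost minimiser $V$ of $a_i$ such that $P-V$ is negative definite on a $(\kappa+i)$-dimensional space of such functions, and we may take $V=0$ near $x_0$. In the same way, after stereographic projection, there is a compactly supported $V'\ge0$ on $\R^n$, with $\int V'^p$ close to $b_\ell$, such that $\Delta^s-V'$ is negative definite on an $\ell$-dimensional subspace of $C_c^\infty(\R^n)$. In normal coordinates at $x_0$, the potential $V+\ve^{-2s}V'(\cdot/\ve)$ is admissible for $a_{i+\ell}$ when $\ve$ is small. It concentrates a mass close to $b_\ell$ at $x_0$, and $b_\ell\ge b_1>0$ by Sobolev's inequality.
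\end{proof}

\begin{lemme}\label{lem:EL}
Let $V\ne0$ be a minimiser of \eqref{pot}. Then $V^{p-1}=\sum_tv_t^2$ for finitely many $v_t\in\ker(P-V)$. Moreover $V$ is H\"older continuous, and the eigenfunctions of $P-V$ are of class $C^{2s}$.
\end{lemme}

\begin{proof}
The sums of squares of elements of $\ker(P-V)$ form a closed convex cone in a finite-dimensional subspace of $L^{p/(p-1)}(M)$. If $V^{p-1}$ is not in this cone, there is $\phi\in L^p(M)$ with $\int\phi V^{p-1}<0$ and $\int\phi v^2\ge0$ on $\ker(P-V)$. Adding a small constant to $\phi$ makes the last form positive definite. For small $\tau>0$, the form $P-V-\tau\phi$ is then negative definite on the nonpositive spectral space of $P-V$. So $(V+\tau\phi)_+$ is admissible and has smaller norm, a contradiction.

Solutions of $Pv=Vv$ with $V\in L^{n/2s}$ lie in all Lebesgue spaces of finite exponent \cite[Theorem 5]{Maz}. Hence so does $V$, and elliptic regularity gives the remaining assertions.
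\end{proof}

\subsection{Minimising sequences}

\begin{lemme}\label{lem:loc}
For every $\delta>0$ there is $C_\delta>0$ such that $P+C_\delta$ is coercive and, for all $V\ge0$ and $\ell\ge1$,
$$N(P+C_\delta-V)\ge\ell\quad\Longrightarrow\quad b_\ell\le(1+\delta)\int_MV^pdv_g.$$
\end{lemme}

\begin{proof}
Embed $M$ in $\R^D$ and let $T$ be a large integer. Choose $\chi\in C_c^\infty((-\frac1{2T},1+\frac1{2T}))$ with $\sum_{m\in\mathbb Z}\chi(\cdot-m)^2=1$. For $1\le t\le T$ and $m\in\mathbb Z^D$ set
$$\chi_{t,m}(z)=\prod_{i=1}^D\chi\big(Tz_i-m_i-\tfrac tT\big).$$
For each $t$ we have $\sum_m\chi_{t,m}^2=1$, and the supports have diameter $O(1/T)$. A given point lies in at most $2^D$ of them, and in exactly one for all but $D$ values of $t$. Given $V$, we may thus choose $t$ so that
$$\sum_m\int_{\mathrm{supp}\,\chi_{t,m}}V^pdv_g\le\Big(1+\frac{2^DD}T\Big)\int_MV^pdv_g.$$
Map the supports to disjoint subsets of $\R^n$ by normal charts. Let $\tilde V$ be the sum of the transplanted restrictions of $V$, and $\tilde u$ the sum of the transplanted functions $\chi_{t,m}u$. The map $u\mapsto\tilde u$ is injective. With $\eta_T\to0$ as $T\to+\infty$, we have
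$$\int\tilde V^p\le(1+\eta_T)\int_MV^p,\qquad\int\tilde V\tilde u^2\ge(1-\eta_T)\int_MVu^2,$$
and, comparing principal symbols and using G\aa rding's inequality,
$$\int\tilde u\Delta^s\tilde u\le(1+\eta_T)\int_Mu(P+C_T)u.$$
The constants do not depend on $V$, as only $T$ partitions are used. If $N(P+C_T-V)\ge\ell$, the potential $\frac{1+\eta_T}{1-\eta_T}\tilde V$ is therefore admissible for $b_\ell$.
\end{proof}

\begin{prop}\label{prop:dich}
Let $(V_m)$ be a minimising sequence for $a_j$ which converges weakly in $L^p(M)$ to $V$, and let $i=\min(j,N(P-V)-\kappa)$. Then $V$ is a minimiser for $a_i$, and $a_j=a_i+b_{j-i}$.
\end{prop}

\begin{proof}
We have $\int V^p\ge a_i$, so by Lemma \ref{lem:sub} it suffices to prove that
\begin{equation}\label{lsc}
a_j\ge\int_MV^pdv_g+b_{j-i}.
\end{equation}
This is clear if $i=j$, so assume $i<j$. By the Kadec--Pe\l czy\'nski splitting lemma \cite{KP}, along a subsequence $V_m=V_m'+V_m''$, where $V_m''=V_m\mathbf 1_{A_m}$, $|A_m|\to0$, and $(V_m')^p$ is uniformly integrable. In particular $V_m'\rightharpoonup V$.

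Fix $\delta>0$ and give $H^s(M)$ the scalar product defined by $P+C_\delta$. Let $T_m'$, $T_m''$ and $T$ be the nonnegative compact operators representing the multiplications by $V_m'+C_\delta$, $V_m''$ and $V+C_\delta$. By uniform integrability and Rellich's theorem, $T_m'\to T$ in norm. By H\"older's inequality, $T_m''$ is bounded and tends to $0$ strongly.

The operator $T$ has exactly $\kappa+i$ eigenvalues in $[1,+\infty)$. Replace them by $0$ to obtain $T_0$, with $\|T_0\|<1$. Since $T_m'+T_m''$ has at least $\kappa+j$ eigenvalues in $[1,+\infty)$, the $(j-i)$-th largest eigenvalue of $T_0+T_m''$ is at least $1-o(1)$. As $T_0$ is compact, $\|T_m''T_0\|\to0$. Thus, for each integer $h\ge1$,
$$(T_0+T_m'')^h=T_0^h+(T_m'')^h+o(1).$$
The $(j-i)$-th largest eigenvalue $\theta_m$ of $T_m''$ therefore satisfies $\liminf\theta_m^h\ge1-\|T_0\|^h$ for all $h$, so $\liminf\theta_m\ge1$. Lemma \ref{lem:loc}, applied to $V_m''/\theta_m$, gives $b_{j-i}\le(1+\delta)\liminf\int(V_m'')^p$. Since $\liminf\int(V_m')^p\ge\int V^p$ and $\delta$ is arbitrary, \eqref{lsc} follows.
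\end{proof}

\begin{proof}[Proof of Theorem \ref{th:comp}]
Let $k=\kappa+j$ and apply Proposition \ref{prop:dich} to a weakly convergent minimising sequence. If $a_j=0$, then $V=0$, so $i=0$ and $a_j=b_j>0$, which is absurd. If \eqref{gap} holds, then $i=j$. So $V$ is a minimiser and $\|V_m\|_p\to\|V\|_p$, which gives strong convergence. The other assertions are Lemmas \ref{lem:sub} and \ref{lem:EL}.
\end{proof}

\begin{corol}\label{cor:dec}
If $b_\ell$ is not attained, then $b_\ell=b_i+b_{\ell-i}$ for some $1\le i<\ell$. For every $j\ge1$, the minimum in \eqref{defX} can be written as $a_i+b_{\ell_1}+\dots+b_{\ell_r}$, where $r\ge1$, $\ell_1,\dots,\ell_r\ge1$, $i+\ell_1+\dots+\ell_r=j$, and all the terms are attained.
\end{corol}

\begin{proof}
Let $(V_m)$ be minimising for $b_\ell$. Take $\psi_m$ with $P\psi_m=t_mV_m\psi_m$ on $\Sn$, $0<t_m\le1$ and $\int\psi_mP\psi_m=1$. By H\"older's inequality, $\psi_m$ stays away from $0$ in $L^{2n/(n-2s)}$. By \cite{Ger}, after conformal transformations a subsequence of $(\psi_m)$ has a nonzero weak limit in $H^s(\Sn)$. Passing to the limit in the equation shows that the weak limit of $(V_m)$ is nonzero. So $i\ge1$ in Proposition \ref{prop:dich}, which proves the first assertion. For the second, split every term that is not attained, by the first assertion or by Proposition \ref{prop:dich}, until none is left.
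\end{proof}

\section{Extremals of the round sphere in high dimensions}\label{sec:sphere}

From now on $C$ and $c$ denote positive constants that depend only on $s$. On $\Sn$, integrals and norms refer to the uniform probability measure $\sigma$. The GJMS operator of $\Sn$ is $c_*\sP$, where
$$\sP=\sP_s=\prod_{i=1}^s\Big(1+\frac\Delta{c_i}\Big),\qquad c_i=\frac{n(n-2)}4-i(i-1),\qquad c_*=c_1\cdots c_s.$$
The inverse $\sG$ of $\sP$ has a positive kernel, and $\sG1=1$. The eigenvalue $\alpha_m$ of $\sP$ on spherical harmonics of degree $m$ is given by $\alpha_0=1$ and $\alpha_{m+1}/\alpha_m=\frac{n+2s+2m}{n-2s+2m}$. We set
$$\alpha=\alpha_1=\frac{p+1}{p-1},\qquad q=\frac{2p}{p-1},\qquad r=\frac{2p}{p+1}=\frac q\alpha=1+\frac1\alpha .$$
The number $\alpha^p$ decreases to $e^2$ as $p\to+\infty$, and equals $8$ for $p=3$. The sharp Sobolev inequality \cite{Lieb,Beck} and its dual form read
\begin{equation}\label{sob}
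\|u\|_q^2\le\langle u,\sP u\rangle,\qquad\|\sG f\|_q\le\|f\|_r .
\end{equation}
We divide potentials by $c_*$, so that
\begin{equation}\label{potS}
\frac{b_\ell}{b_1}=\inf\Big\{\int V^p:\ V\ge0,\ N(\sP-V)\ge\ell\Big\}.
\end{equation}
The choice $V=\alpha$ shows that $b_\ell\le\alpha^pb_1$ for $\ell\le n+2$. Finally, let $\lambda(V)=\inf_u\langle u,\sP u\rangle/\int Vu^2$. By \eqref{sob}, $\lambda(V)\|V\|_p\ge1$.

\subsection{An upper bound on the first eigenvalue}

The next proof builds a test function from a Gaussian projection of many eigenfunctions. This idea comes from the work on higher-order Cheeger inequalities \cite{LOT,LRTV}; see also \cite{Miclo} for their link with hyperboundedness.

\begin{prop}\label{prop:round}
If $0\le V\in L^p(\Sn)$ and $N(\sP-V)\ge\ell\ge2$, then
$$\lambda(V)\le\frac1\alpha+\frac{8\ln\big(2\int V^p\big)}{p\ln\ell}.$$
\end{prop}

\begin{proof}
The operator $V^{1/2}\sG V^{1/2}$ has norm $1/\lambda(V)$ and at least $\ell$ eigenvalues in $[1,+\infty)$. So there is an $\ell$-dimensional space $\mathcal F\subset V^{1/2}L^2\subset L^r$ on which $\langle f,\sG f\rangle\ge\int f^2/V$, with the convention $0/0=0$.

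Following Lewis \cite{Lewis}, choose $(f_1,\dots,f_\ell)\in\mathcal F^\ell$ of maximal determinant under the constraint $\|F\|_r=1$, where $F=(\sum f_i^2)^{1/2}$. Let $\Phi=(f_1,\dots,f_\ell)/F$ on $\{F>0\}$, and let $d\varpi=F^rd\sigma$. The Lagrange condition is $\int\Phi_i\Phi_j\,d\varpi=\delta_{ij}/\ell$, whence
\begin{equation}\label{iso}
\iint\big(\Phi(x)\cdot\Phi(y)\big)^2d\varpi(x)d\varpi(y)=\frac1\ell .
\end{equation}
Set $I=\int F^2/V$ and $A=\langle F,\sG F\rangle$. Let $t\le1$ be the mean of $\Phi(x)\cdot\Phi(y)$ for the probability density $A^{-1}F(x)\sG(x,y)F(y)$. We have
$$At=\sum_i\langle f_i,\sG f_i\rangle\ge I,\qquad\lambda(V)A\le I,\qquad1\le\|V\|_pI,$$
the last by H\"older's inequality. Hence $t\ge\lambda(V)$ and $A\ge1/\|V\|_p$.

Let $\gamma$ be a standard Gaussian vector in $\R^\ell$, let $\tau=\frac18\ln\ell$, and set
$$F_\gamma=F\exp\big(\sqrt\tau\,\gamma\cdot\Phi-r\tau/2\big),\qquad Z=\int F_\gamma^r.$$
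Then $\E Z=1$. By \eqref{iso}, and since $e^{r^2\tau z}\le1+e^{4\tau}|z|$ for $|z|\le1$,
$$\E Z^2=\iint e^{r^2\tau\Phi(x)\cdot\Phi(y)}d\varpi\,d\varpi\le1+e^{4\tau}\ell^{-1/2}=2.$$
So \eqref{sob} and H\"older's inequality give $\E\langle F_\gamma,\sG F_\gamma\rangle\le\E Z^{1+1/p}\le2^{1/p}$. On the other hand, by Jensen's inequality,
$$\E\langle F_\gamma,\sG F_\gamma\rangle=\iint F(x)\sG(x,y)F(y)e^{\tau(\Phi(x)\cdot\Phi(y)+1-r)}\ge Ae^{\tau(t-1/\alpha)}.$$
Thus $e^{\tau(\lambda(V)-1/\alpha)}\le2^{1/p}\|V\|_p$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sphere}]
Here $\alpha\le2$ and $\alpha^p\le8$. Let $V$ be admissible for $b_k$ with $\int V^p\le8$. By Proposition \ref{prop:round},
$$\frac{\alpha}{\|V\|_p}\le\alpha\lambda(V)\le1+\frac{16\ln16}{p\ln k},$$
which gives the lower bound. If $b_k$ is not attained and $k\ge4$, Corollary \ref{cor:dec} gives $b_k\ge b_i+b_1$ for some $i\ge k/2$. The two bounds then imply $1\le8\cdot45/\ln(k/2)$, so $k$ is bounded.
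\end{proof}

\subsection{Extremals are almost round}

In the rest of this section, $V$ is a minimiser of \eqref{potS} with $\ell\le n+2$. We argue along an arbitrary sequence of such triples $(n,\ell,V)$ with $\ell\to+\infty$, hence $n\to+\infty$, and $s$ fixed. Since $\|V\|_p\le\alpha$, Proposition \ref{prop:round} gives
\begin{equation}\label{near}
\alpha-o(1/n)\le\lambda(V)^{-1}\le\|V\|_p\le\alpha .
\end{equation}
We will use the theorem of Dolbeault, Esteban, Figalli, Frank and Loss \cite[Theorem 1.1]{DEFFL}. On $\Sn$, with $2^*=\frac{2n}{n-2}$, it states that for an absolute constant $c_0>0$
\begin{equation}\label{stab}
\langle\psi,\sP_1\psi\rangle-\|\psi\|_{2^*}^2\ge\frac{c_0}n\inf_U\,\langle\psi-U,\sP_1(\psi-U)\rangle\quad\text{ for all }\psi\in H^1(\Sn),
\end{equation}
where $U$ runs through the images of the constants under the conformal group.

\begin{lemme}\label{lem:L1}
After applying conformal transformations to $V$, we have $\|V^p-e^2\|_1\to0$.
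\end{lemme}

\begin{proof}
We first pass from $\sP$ to $\sP_1$. Let $\beta=(V/\|V\|_p)^{1/s}$, which is bounded and satisfies $\int\beta^{n/2}=1$. By the three lines theorem, the function
$$h(z)=\ln\big\|\beta^{z/2}\sP_1^{-z/2}\big\|_{L^2\to L^2}^2$$
is convex on $(0,+\infty)$. For integers $z\le s+1$ we have $\sP_1^z\le\sP_z\le(1+Cn^{-2})\sP_1^z$. So $h(s+1)\le Cn^{-2}$ by Sobolev's inequality for $\sP_{s+1}$, and $h(s)\ge-o(1/n)$ by \eqref{near}. By convexity,
$$h(1)\ge sh(s)-(s-1)h(s+1)\ge-o(1/n).$$

Hence there is $\psi\ge0$ with $\langle\psi,\sP_1\psi\rangle=1$ and $1\ge\|\psi\|_{2^*}^2\ge\int\beta\psi^2\ge1-o(1/n)$. By \eqref{stab}, after transforming $V$ and $\psi$ by the same conformal map, $\|\psi-1\|_{2^*}\to0$. Young's inequality gives
$$\beta\psi^2\le\frac4n\,\beta^{n/4}\psi^{2^*/2}+\Big(1-\frac4n\Big)\psi^{2^*},$$
so $\int\beta^{n/4}\psi^{2^*/2}\ge1-o(1)$. Both factors lie in the unit ball of $L^2$, so their difference tends to $0$ in $L^2$. Thus $\|\beta^{n/2}-1\|_1\to0$. Finally $\int V^p\to e^2$ by \eqref{near}.
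\end{proof}

We keep this normalisation. Convergence in $L^1$ is too weak to control the eigenfunctions, and we improve it by means of the Euler--Lagrange equation.

\begin{lemme}\label{lem:LK}
Let $\rho=V^{(p-1)/2}$. For every fixed $K>2$ we have $\limsup\|\rho\|_K\le5$.
\end{lemme}

\begin{proof}
\textbf{Step 1: mapping properties of $\sG$.} Let $f>0$ be smooth, let $u=(1+\Delta/c_i)^{-1}f$, and let $m>1$ and $\theta=4(m-1)/m^2\in(0,1]$. Multiply the equation by $u^{m-1}$. Using $c_i\le c_1$, Sobolev's inequality for $\sP_1$ and H\"older's inequality, we get
$$\int fu^{m-1}=\|u^{\frac m2}\|_2^2+\frac\theta{c_i}\|\nabla u^{\frac m2}\|_2^2\ge(1-\theta)\|u^{\frac m2}\|_2^2+\theta\|u^{\frac m2}\|_{2^*}^2\ge\|u\|_t^m,$$
where $m/t=1-2\theta/n$. Every $t>1$ arises from some $m=t(1+O(1/n))$. Hence $\|u\|_t\le\|f\|_{t'}$, with
$$\frac1{t'}=\frac1t+\frac{2\theta}n=\frac1t+\frac8{nt}\Big(1-\frac1t\Big)+O(n^{-2}).$$
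Composing $s$ such estimates gives $\|\sG f\|_K\le\|f\|_{K'/\alpha}$, where
$$\frac1{K'}=\frac1K+\frac2{pK}\Big(1-\frac2K\Big)+O(n^{-2}).$$
For large $n$ we thus have $q<K'<K$. By \eqref{sob}, also $\|\sG f\|_q\le\|f\|_{q/\alpha}$. The Riesz--Thorin theorem gives
\begin{equation}\label{RT}
\|\sG f\|_t\le\|f\|_{\tau(t)/\alpha}\quad\text{ for }q\le t\le K,\qquad\frac1q-\frac1{\tau(t)}=\vartheta\Big(\frac1q-\frac1t\Big),
\end{equation}
for some $\vartheta\in(0,1)$ depending on $n$ and $K$. For fixed $n$, the iterates of $K$ under $\tau$ decrease to $q$.

\textbf{Step 2: iteration.} By Lemma \ref{lem:EL}, $\rho=|v|$ for a vector-valued solution of $v=\sG(Vv)$. Hence $\rho\le\sG(\rho^\alpha)$, and $w=(\rho-4)_+$ satisfies $w\le\sG((\rho^\alpha-4)_+)$. For large $n$,
$$(\rho^\alpha-4)_+\le w^\alpha+\frac{CK}n\,\rho^{1/K}\mathbf 1_{\{\rho>3\}}.$$
For $\rho\le4$ this holds because $3^\alpha\le4$ and $4^\alpha-4\le C/n$. For $\rho\ge4$ it follows from
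$$\rho^\alpha-w^\alpha\le4\alpha\rho^{\alpha-1}\le4\alpha\big(1+(\alpha-1)K\rho^{1/K}\big).$$
Since $\rho^q=V^p$, Lemma \ref{lem:L1} gives $\|\rho-e\|_q\to0$. So $\|w\|_q\to0$ and $\int_{\{\rho>3\}}\rho\to0$. By \eqref{RT},
$$\|w\|_t\le\|w\|_{\tau(t)}^\alpha+o(1/n)\quad\text{ uniformly in }t\in[q,K].$$
As $2^{-\alpha}\le\frac12-\frac cn$, far enough along the sequence $\|w\|_{\tau(t)}\le\frac12$ implies $\|w\|_t\le\frac12$. Fix such a term, with $\|w\|_q<\frac12$. The function $w$ is bounded, so $\|w\|_t\le\frac12$ for $t$ close to $q$. After finitely many steps we reach $\|w\|_K\le\frac12$.
\end{proof}

\subsection{Products of eigenfunctions}

Let $\sD=p(\sP-1)$. Its eigenvalues are $d_m=p(\alpha_m-1)$, with $d_1\to2$ and $d_2\to4$. We use the norm
$$\|u\|_*^2=\langle u,(1+\sD)u\rangle\ge\langle u,\sP u\rangle .$$
For $\phi\ge0$, \eqref{sob} gives $\int(1+\phi/p)u^2\le\|1+\phi/p\|_p\langle u,\sP u\rangle$. Since $p(z^{1/p}-1)\le z-1$, it follows that
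\begin{equation}\label{form}
\int\phi u^2\le\|u\|_*^2\int\Big(1+\frac\phi p\Big)^p .
\end{equation}
Let $Y_0=1$ and $Y_\mu=\sqrt{n+1}\,y_\mu$ for $1\le\mu\le n+1$, where the $y_\mu$ are the coordinates of $\R^{n+1}$. For a matrix, $|\cdot|$ is the Hilbert--Schmidt norm.

\begin{lemme}\label{lem:comm}
For $f\in H^s(\Sn)$ let $\zeta_\mu=[\sD,Y_\mu]f-d_1Y_\mu f$. For large $n$,
$$\sum_{\mu\ge1}\langle\zeta_\mu,(1+\sD)^{-1}\zeta_\mu\rangle\le C\langle f,\sD f\rangle,\qquad\sum_{\mu\ge1}\|Y_\mu f\|_*^2\le Cn\|f\|_*^2 .$$
\end{lemme}

\begin{proof}
Write $f=\sum f_m$ in spherical harmonics, and $Y_\mu f_m=Y_\mu^+f_m+Y_\mu^-f_m$, with components of degree $m\pm1$. We have $\sum_{\mu\ge1}Y_\mu^2=n+1$ and $\sum_{\mu\ge1}Y_\mu\Delta (Y_\mu\,\cdot)=(n+1)(\Delta+n)$. These identities give
$$\sum_\mu\|Y_\mu^+f_m\|_2^2\le(n+1)\|f_m\|_2^2,\qquad\sum_\mu\|Y_\mu^-f_m\|_2^2=\frac{(n+1)m}{2m+n-1}\|f_m\|_2^2,$$
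and the last factor is at most $\min(m,n+1)$. The increments $d_m'=d_{m+1}-d_m=\frac{2n\alpha_m}{n-2s+2m}$ are nondecreasing, and
$$d_1\le d_m'\le d_1\alpha_m=d_1(1+d_m/p).$$
In particular $d_m\ge2m$ and $1+d_{m+1}\le C(1+d_m)$, which gives the second estimate. Next,
$$\zeta_\mu=\sum_{m\ge1}(d_m'-d_1)Y_\mu^+f_m-\sum_{m\ge1}(d_{m-1}'+d_1)Y_\mu^-f_m ,$$
and each of the two sums is orthogonal. The first estimate follows from
$$\frac{(n+1)(d_m/p)^2}{1+d_{m+1}}\le Cd_m,\qquad\min(m,n+1)\frac{(1+d_{m-1}/p)^2}{1+d_{m-1}}\le C\Big(m+\frac{d_{m-1}}n\Big)\le Cd_m .\qedhere$$
\end{proof}

The following proposition contains all that we will need about $V$.

\begin{prop}\label{prop:struct}
For every $\delta>0$ there is $L$, depending only on $s$ and $\delta$, such that the following holds. Let $L\le\ell\le n+2$ and let $V$ be a minimiser of \eqref{potS}. After a conformal transformation, let $u_0$ be an $L^2$-normalised first eigenfunction of $\sP-V$, and let $\cC$ be the span of the next $n+1$ eigenfunctions. Then:
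\begin{enumerate}
\item The eigenvalue of $u_0$ is negative, and $V^{p-1}=\sum_tv_t^2$ with $v_t\in\cC$ and $\sum_t\|v_t\|_*^2\le C$.
\item For a suitable sign of $u_0$ and a suitable basis $u_1,\dots,u_{n+1}$ of $\cC$, we have $\sum_{\mu=0}^{n+1}\|u_\mu-Y_\mu\|_*^2\le\delta n$.
\item For every symmetric matrix $(B_{\mu\nu})_{0\le\mu,\nu\le n+1}$ there is $\phi\in L^\infty(\Sn)$ such that
$$\|\phi\|_\infty\le C|B|\quad\text{ and }\quad\int\phi\,u_\mu u_\nu=B_{\mu\nu}\ \text{ for all }(\mu,\nu)\ne(0,0).$$
\end{enumerate}
The constant $C$ depends only on $s$.
\end{prop}

\begin{proof}
It suffices to prove the assertions far enough along our sequence.

\textbf{Step 1: the low spectrum.} Fix $K\ge1$ and apply \eqref{form} to $\phi=Kp(V-\alpha)_+$. We have
$$(1+\phi/p)^p\le\big(1+(V-\alpha)_+\big)^{Kp}\le1+\rho^{Kq}.$$
The middle term tends to $1$ in measure by Lemma \ref{lem:L1}, and is bounded in $L^2$ by Lemma \ref{lem:LK}. So its integral tends to $1$. As $K$ is arbitrary, $p\int(V-\alpha)_+u^2\le o(1)\|u\|_*^2$. The operator $H=p(\sP-V)=\sD-d_1-p(V-\alpha)$ therefore satisfies
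\begin{equation}\label{Hlow}
H\ge(1-o(1))\sD-2-o(1),\qquad H+4\ge\tfrac12(1+\sD).
\end{equation}
Let $E_0\le E_1\le\cdots$ be its eigenvalues. Testing with a function that attains $\lambda(V)$, and using $\sP\ge1$ and \eqref{near}, we get $E_0\le-p(\lambda(V)^{-1}-1)=-2+o(1)$. With \eqref{Hlow} and the min-max principle, this yields
\begin{equation}\label{spec}
E_0\to-2,\qquad\|u_0-1\|_*\to0,\qquad E_1\ge-o(1),\qquad E_{n+2}\ge2-o(1),
\end{equation}
for the right sign of $u_0$. In particular $\ker H\subset\cC$. By \eqref{Hlow}, the functions of Lemma \ref{lem:EL} satisfy $\sum\|v_t\|_*^2\le8\int V^{p-1}\le C$. This proves (1).

\textbf{Step 2: the basis.} For $\mu\ge1$ write $Y_\mu u_0=u_\mu+r_\mu$, with $u_\mu\in\cC$ and $r_\mu\perp\cC$, and set $r_0=0$. Let $E=E_0+d_1=o(1)$. Then $(H-E)(Y_\mu u_0)=\zeta_\mu$, where $\zeta_\mu$ is given by Lemma \ref{lem:comm} with $f=u_0$. By \eqref{spec}, $|H-E|\ge\frac14(H+4)$ on $\cC^\perp$. Using \eqref{Hlow} twice, we obtain
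\begin{equation}\label{HS}
\sum_\mu\|r_\mu\|_*^2\le C\sum_\mu\langle\zeta_\mu,(H+4)^{-1}\zeta_\mu\rangle\le C\langle u_0,\sD u_0\rangle=o(1).
\end{equation}
Since $u_\mu-Y_\mu=Y_\mu(u_0-1)-r_\mu$, the estimate in (2) follows from Lemma \ref{lem:comm}. That the $u_\mu$ form a basis is shown in the next step.

\textbf{Step 3: independence of the products.} Let $S$ be a symmetric matrix with $S_{00}=0$. We claim that
\begin{equation}\label{indep}
\Big\|\sum_{\mu,\nu}S_{\mu\nu}u_\mu u_\nu\Big\|_1\ge c|S|.
\end{equation}
Let $Q=\sum S_{\mu\nu}Y_\mu Y_\nu$ and $S'=(S_{\mu\nu})_{\mu,\nu\ge1}$. Then
$$\|Q\|_2^2=4\sum_\mu S_{0\mu}^2+\frac{n+1}{n+3}\big(2|S'|^2+(\mathrm{tr}\,S')^2\big)\ge|S|^2 .$$
As $Q$ has degree at most two, hypercontractivity on the sphere \cite{MW} gives $\|Q\|_4\le C\|Q\|_2$, hence $\|Q\|_1\ge c\|Q\|_2$. Since $\sigma(u_0^2<\frac12)\to0$,
$$\|u_0^2Q\|_1\ge\tfrac12\big(\|Q\|_1-o(1)\|Q\|_2\big)\ge c|S|.$$
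The even moments of $Y_1$ are at most the Gaussian ones, so $\int e^{Y_1^2/4}\le\sqrt2$. By \eqref{form} and rotation invariance, $\|\sum_\mu z_\mu Y_\mu u_0\|_2\le C|z|$ for all $z\in\R^{n+2}$. Applying this to the rows of $S$, we find
$$\Big\|\sum S_{\mu\nu}u_\mu u_\nu-u_0^2Q\Big\|_1\le C|S|\Big(\sum\|r_\mu\|_2^2\Big)^{\frac12}+|S|\sum\|r_\mu\|_2^2=o(1)|S|$$
by \eqref{HS}. This proves \eqref{indep}.

Taking $S'=0$ in \eqref{indep} shows that $u_1,\dots,u_{n+1}$ are linearly independent, which completes (2). By \eqref{indep} again, the linear form $\sum S_{\mu\nu}u_\mu u_\nu\mapsto\sum S_{\mu\nu}B_{\mu\nu}$ is well defined on a subspace of $L^1$ and has norm at most $C|B|$. The Hahn--Banach theorem gives (3).
\end{proof}

\section{Test-function computations}\label{sec:test}

The goal of this section is the following strict form of Lemma \ref{lem:sub}.

\begin{prop}\label{prop:glue}
There is $L=L(s)$ such that the following holds. Let $(M,g)$ be a closed manifold of dimension $n\ge L-2$ which is not locally conformally flat. Let $i\ge0$ and $\ell\in\{1\}\cup\{L,\dots,n+2\}$. If $a_i$ and $b_\ell$ are attained, then $a_{i+\ell}<a_i+b_\ell$.
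\end{prop}

Throughout, $n$ is large in terms of $s$. On $\R^n$ we use the measure $dx/\omega_n$, where $\omega_n$ is the volume of $\Sn$, and we write $\|f\|_{\dot H^t}^2=\langle f,\Delta^tf\rangle$. The letters $A,B$ denote pairs $(i,j)$ with $1\le i<j\le n$, and $Z_A=x_i\partial_j-x_j\partial_i$.

\subsection{The averaged expansion of $P_g^s$}

Let $x_0\in M$, and assume that the Ricci and scalar curvatures satisfy
\begin{equation}\label{gauge}
\mathrm{Ric}_g(x_0)=0,\qquad\Delta_gS_g(x_0)=0.
\end{equation}
This can be arranged by two conformal changes $e^{2f}g$: first with $f$ quadratic in normal coordinates, then with $f$ a multiple of $|x|^4$. Let $W$ be the curvature tensor at $x_0$, which is a Weyl tensor. Let $R(x)_{ij}=W_{ikjl}x_kx_l$ be the Jacobi operator, and let
$$\sw=\frac{3|W|^2}{2n(n+2)}$$
be the mean of $|R(x)|^2$ over $|x|=1$. The Weyl tensors form an irreducible representation of $O(n)$ of dimension $n(n+1)(n+2)(n-3)/12$. So Schur's lemma gives, for every array $(T_{AB})$,
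\begin{equation}\label{schur}
\int_{O(n)}\Big(\sum_{A,B}(O\cdot W)_{AB}T_{AB}\Big)^2dO\le\frac{C\sw}{n^2}|T|^2 .
\end{equation}

In normal coordinates at $x_0$ let $g_\ve(x)=g(\ve x)$, $m_\ve=\sqrt{\det g_\ve}$ and $\mathcal P_\ve=m_\ve^{1/2}P^s_{g_\ve}m_\ve^{-1/2}$. The operator $\mathcal P_\ve$ is symmetric for $dx$. Its coefficient in front of $\partial^\gamma$ has the form $\ve^{2s-|\gamma|}c_\gamma(\ve x)$ with $c_\gamma$ smooth. Taylor's formula gives
\begin{equation}\label{taylor}
\begin{aligned}
\mathcal P_\ve&=\Delta^s+\ve^2A_2+\ve^3A_3+\ve^4A_4+\sum_{|\gamma|\le2s}O\big(\ve^5(1+|x|)^{5-2s+|\gamma|}\big)\partial^\gamma,\\
m_\ve&=1+\ve^3m_3+\ve^4m_4+O(\ve^5|x|^5)
\end{aligned}
\end{equation}
for $\ve|x|$ small. The operators $A_j$ are symmetric, and their coefficient in front of $\partial^\gamma$ is a homogeneous polynomial of degree $j-2s+|\gamma|$. A bar will denote the average under the action of $O(n)$.

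\begin{lemme}\label{lem:exp}
Let $\cL_2=-\frac13\partial_iR_{ij}\partial_j=-\frac13\sum W_{AB}Z_AZ_B$. Then
$$A_2=s\cL_2\Delta^{s-1},\qquad\bar A_2=\bar A_3=0,\qquad\bar m_3=0,\qquad\bar m_4=-\frac{\sw}{180}|x|^4,$$
and for $f\in C_c^\infty(\R^n)$,
\begin{equation}\label{A4}
\langle f,\bar A_4f\rangle\le\frac{C\sw}n\sum_{A,i}\|x_iZ_Af\|^2_{\dot H^{s-1}}.
\end{equation}
\end{lemme}

\begin{proof}
\textbf{Step 1: reduction to a Ricci-flat metric.} Since $P_g^s$ is a natural operator, $A_j$ and $m_j$ are universal $O(n)$-equivariant polynomials of weight $j$ in the curvature and its covariant derivatives at $x_0$. The coefficients of $\bar A_j$ and $\bar m_j$ are thus scalar invariants of weight $j$. By Weyl's theorem these are spanned by $S_g$ for $j=2$, vanish for $j=3$, and are spanned by $\Delta_gS_g$, $S_g^2$, $|\mathrm{Ric}_g|^2$ and $|W|^2$ for $j=4$. By \eqref{gauge}, $\bar A_2$, $\bar A_3$ and $\bar m_3$ vanish, while $\bar A_4$ and $\bar m_4$ are $\sw$ times universal objects. Moreover $A_2$ is linear and equivariant in $W$.

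By irreducibility, it is therefore enough to prove the remaining assertions for one germ of metric with $W\ne0$. We take a Ricci-flat one, such as the product of the Riemannian Schwarzschild metric with $\R^{n-4}$. Then $P_g^s=\Delta_g^s$ by \cite[Proposition 7.9]{FG}.

\textbf{Step 2: computation.} For a Ricci-flat metric, the standard expansion in normal coordinates (see \cite[Section 5]{LP}) reads
\begin{align*}
g_\ve^{-1}&=1+\frac{\ve^2}3R+\frac{\ve^3}6R'+\ve^4\Big(\frac{R''}{20}+\frac{R^2}{15}\Big)+O(\ve^5),\\
m_\ve&=1-\frac{\ve^4}{180}|R|^2+O(\ve^5),
\end{align*}
where $R'$ and $R''$ are the first two covariant derivatives of the Jacobi operator in the direction $x$. This gives $\bar m_4$. The matrices $R''(x)$ and $R(x)^2$ annihilate $x$, so their averages are multiples of the projection onto $x^\perp$. Their traces are $0$ and $|R|^2$. Now
$$m_\ve^{\frac12}\Delta_{g_\ve}m_\ve^{-\frac12}=-\partial_ig_\ve^{ij}\partial_j+m_\ve^{-\frac12}\partial_i\big(g_\ve^{ij}\partial_jm_\ve^{\frac12}\big)=\Delta+\ve^2\cL_2+\ve^3\cL_3+\ve^4\cL_4+O(\ve^5),$$
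and the preceding remarks give
$$\bar\cL_4=\sw|x|^2\Big(-\frac1{15(n-1)}\sum_AZ_A^2-\frac{n+2}{90}\Big).$$
The $Z_A$ commute with $\Delta$, hence so does $\cL_2$. Taking the $s$-th power, we get $A_2=s\cL_2\Delta^{s-1}$ and
\begin{equation}\label{A4bar}
\bar A_4=\sum_{t=0}^{s-1}\Delta^t\bar\cL_4\Delta^{s-1-t}+\binom s2\overline{\cL_2^2}\,\Delta^{s-2}.
\end{equation}

\textbf{Step 3: proof of \eqref{A4}.} Let $F(\eta)$ be the unitary Fourier transform of $f$ and $\psi=|\eta|^{s-1}F$. Then
\begin{align*}
\langle f,\Delta^t|x|^2\Delta^{s-1-t}f\rangle&=\int|\nabla\psi|^2-(s-1-2t)^2\int\frac{|\psi|^2}{|\eta|^2},\\
\sum_i\|x_if\|^2_{\dot H^{s-1}}&=\int|\nabla\psi|^2+(s-1)(n+s-3)\int\frac{|\psi|^2}{|\eta|^2}.
\end{align*}
By Hardy's inequality, the first quantity lies between $0$ and the second. We apply the lower bound to $f$ and the upper bound to each $Z_Af$. This shows that the first sum in \eqref{A4bar} satisfies \eqref{A4}. If $s\ge2$, then \eqref{schur} gives
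$$\langle f,\overline{\cL_2^2}\,\Delta^{s-2}f\rangle\le\frac{C\sw}{n^2}\sum_{A,B}\|Z_BZ_Af\|^2_{\dot H^{s-2}}\le\frac{C\sw}{n^2}\sum_{A,i}\|x_iZ_Af\|^2_{\dot H^{s-1}},$$
where we used $\sum_B|Z_B\,\cdot\,|^2\le|\eta|^2|\nabla\cdot|^2$ on the Fourier side.
\end{proof}

\subsection{A randomly rotated bubble}

Let $\pi:\R^n\to\Sn\setminus\{\xi\}$ be the inverse stereographic projection composed with a Haar-distributed element of $O(n+1)$, and let $\E$ be the expectation. Identifying $\R^n$ with $\xi^\perp$ and writing $y=\pi(x)$, we have
$$J:=\frac2{1+|x|^2}=1-\xi\cdot y,\qquad x=\frac{y-(\xi\cdot y)\xi}J .$$
For $u\in C^{2s}(\Sn)$ let $u^\pi=J^{\frac{n-2s}2}u\circ\pi$. Then $\|u^\pi\|_{\dot H^s}^2=c_*\langle u,\sP u\rangle$, and
\begin{equation}\label{decay}
\partial^\gamma u^\pi=O\big((1+|x|)^{2s-n-|\gamma|}\big)\quad\text{ for }|\gamma|\le2s.
\end{equation}
So the symmetric forms $\cA_j(u,v)=c_*^{-1}\langle u^\pi,A_jv^\pi\rangle$, $j=2,3,4$, are well defined, and \eqref{A4} extends to $f=u^\pi$ by approximation.

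\begin{lemme}\label{lem:avg}
We have $\E\cA_2=\E\cA_3=0$ and $\cA_2(Y_\mu,\cdot)=0$ for $0\le\mu\le n+1$. For $u,v\in C^{2s}(\Sn)$,
$$\E\,\cA_4(u,u)\le\frac{C\sw}{n^2}\|u\|_*^2,\qquad\E\big[\cA_2(u,v)^2\big]\le\frac{C\sw}{n^4}\|u\|_*^2\|v\|_*^2 .$$
\end{lemme}

\begin{proof}
The law of $\pi$ is invariant under composition with $O(n)$, so $A_j$ may be replaced by $\bar A_j$ in $\E\cA_j$. The operator $\cL_2$ commutes with multiplication by radial functions, and it annihilates affine functions because $\partial_iR_{ij}=0$. Hence $\cL_2Y_\mu^\pi=0$. This proves the first sentence. Now let
$$\mathcal I(u)=c_*^{-1}\sum_A\Big(\|Z_Au^\pi\|^2_{\dot H^{s-1}}+\sum_i\|x_iZ_Au^\pi\|^2_{\dot H^{s-1}}\Big).$$
Since $\cA_2(u,v)=\frac s{3c_*}\sum W_{AB}\langle Z_Au^\pi,Z_Bv^\pi\rangle_{\dot H^{s-1}}$, inequalities \eqref{A4} and \eqref{schur} give
$$\E\,\cA_4(u,u)\le\frac{C\sw}n\,\E\,\mathcal I(u),\qquad\E\big[\cA_2(u,v)^2\big]\le\frac{C\sw}{n^2}\,\E\big[\mathcal I(u)\mathcal I(v)\big].$$
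It remains to prove that
\begin{equation}\label{Ibound}
\big(\E\,\mathcal I(u)^2\big)^{\frac12}\le\frac Cn\|u\|_*^2 .
\end{equation}

For a possibly vector-valued $f$ on $\Sn$, let $\cZ f$ be the collection of its derivatives along all the fields $y_\mu\partial_\nu-y_\nu\partial_\mu$, $\mu<\nu$. The pointwise norm of the iterate $\cZ^tf$ does not depend on the orthonormal basis of $\R^{n+1}$, and $\int|\cZ^tf|^2=\langle f,\Delta^tf\rangle$. Set
$$e(f)=\sum_{t=0}^{s-1}n^{2(s-1-t)}|\cZ^tf|^2 .$$
By the conformal covariance of the GJMS operator of order $2s-2$, we have $\|f^\pi\|^2_{\dot H^{s-1}}\le C\int e(J^{-1}f)$. In a basis adapted to $\pi$, the $Z_A$ are among the fields defining $\cZ$, and they annihilate $J$. Hence
$$c_*\mathcal I(u)\le C\int e(h\otimes\cZ u),\qquad h=\big(J^{-1},\,J^{-2}(y-(\xi\cdot y)\xi)\big).$$
We have $|\cZ^ty|^2=n^t$ and $J\le2$, so the chain rule gives $|\cZ^th|\le Cn^{t/2}J^{-s-1}$ for $t\le s-1$. By Leibniz's rule,
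$$c_*\mathcal I(u)\le C\int(1-\xi\cdot y)^{-2s-2}\,e(\cZ u)\,d\sigma(y).$$
For fixed $y$, the variable $J/2$ has the Beta$(\frac n2,\frac n2)$ law. So $\E J^{-4s-4}=\prod_{t=1}^{4s+4}\frac{n-t}{n-2t}\le C$. Minkowski's inequality now yields
$$\big(\E\,\mathcal I(u)^2\big)^{\frac12}\le\frac C{c_*}\sum_{t=1}^sn^{2(s-t)}\langle u,\Delta^tu\rangle\le C\langle u,(\sP-1)u\rangle=\frac Cp\langle u,\sD u\rangle,$$
which proves \eqref{Ibound}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:glue}}

We use Proposition \ref{prop:struct} with a number $\delta=\delta(s)$ chosen at the end. The symbols $O(\cdot)$ and $o(\cdot)$ now refer to $\ve\to0$. They are uniform in $\pi$ but may depend on all the other data, whereas $C$ still depends only on $s$. We assume $n\ge2s+10$. Let $\chi\in C_c^\infty(\{|x|<2\})$ equal $1$ for $|x|\le1$.

\medskip
\noindent\textbf{Step 1: the part on $M$.} Let $V_0$ be a minimiser for $a_i$, and let $\mathcal U_0$ be a space of dimension $\kappa+i$ on which $P-V_0\le0$. By Lebesgue's differentiation theorem, almost every $x_0\in M$ satisfies
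$$\int_{B_g(x_0,\varrho)}\Big(V_0u^2+\sum_{t\le s}|\nabla^tu|^2\Big)dv_g=O(\varrho^n)\|u\|_2^2\quad\text{ for }u\in\mathcal U_0,\text{ as }\varrho\to0.$$
The Weyl tensor is nonzero on an open set, so we can choose such an $x_0$ with $\sw>0$. Both properties survive conformal changes, so we may assume \eqref{gauge}.

Multiplying $u\in\mathcal U_0$ by $1-\chi(x/(2\sqrt\ve))$ changes both the form $P-V_0$ and $\|u\|_2^2$ by $O(\ve^{\frac{n-2s}2})\|u\|_2^2=O(\ve^5)\|u\|_2^2$. For small $\ve$ we obtain a space of dimension $\kappa+i$, of functions vanishing on $B_g(x_0,2\sqrt\ve)$, on which $P-V_0-\ve^{9/2}\le0$. Outside this ball we use the potential $V_0+\ve^{9/2}$. It contributes at most $a_i+o(\ve^4)$ to the integral in \eqref{pot}.

\medskip
\noindent\textbf{Step 2: the bubble.} By scale invariance, we may replace $B_g(x_0,2\sqrt\ve)$ by the ball $\{|x|<2\ve^{-1/2}\}$ with the metric $g_\ve$. Assume first that $\ell\ge L$, and let $V$, $u_\mu$ and $v_t$ be as in Proposition \ref{prop:struct}. For $u\in\R u_0\oplus\cC$ and $\|\phi\|_\infty\le1$, set
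$$u^\ve=m_\ve^{-1/2}\chi(\sqrt\ve x)u^\pi,\qquad V^\ve=c_*J^{2s}(V+\phi)\circ\pi .$$
By \eqref{taylor} and \eqref{decay},
\begin{equation}\label{Qeps}
\frac1{c_*\omega_n}\int u^\ve(P^s_{g_\ve}-V^\ve)u^\ve dv_{g_\ve}=\langle u,(\sP-V-\phi)u\rangle+\sum_{j=2}^4\ve^j\cA_j(u,u)+O(\ve^5)\|u\|_2^2 .
\end{equation}
Let $\mathcal B=\sum_{j=2}^4\ve^j\cA_j+\ve^{9/2}\langle\cdot,\cdot\rangle$. Choose $\phi$ by Proposition \ref{prop:struct}(3), with $B_{\mu\nu}=\mathcal B(u_\mu,u_\nu)$. Then
$$\|\phi\|_\infty\le C\ve^2|\cA_2|+O(\ve^3),\qquad\text{where }|\cA_2|^2=\sum_{\mu,\nu}\cA_2(u_\mu,u_\nu)^2,$$
and $\int\phi u^2=\mathcal B(u,u)+O(\ve^2)\langle u,u_0\rangle^2$. For small $\ve$, the right-hand side of \eqref{Qeps} is thus at most
$$\langle u,(\sP-V)u\rangle+O(\ve^2)\langle u,u_0\rangle^2 .$$
Since the eigenvalue of $u_0$ is negative, this is nonpositive on the span of the first $\ell$ eigenfunctions of $\sP-V$. The map $u\mapsto u^\ve$ is injective on this span for small $\ve$.

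If $\ell=1$, we take $V=1$, the single function $u_0=v_1=1$, and the constant $\phi=\mathcal B(1,1)$. The same conclusions hold, with $|\cA_2|=0$.

The test functions of Steps 1 and 2 have disjoint supports. So the potential equal to $(V^\ve)_+$ in the ball and to $V_0+\ve^{9/2}$ outside is admissible for $a_{i+\ell}$. Since $b_1=c_*^p\omega_n$, we get, for every $\pi$,
\begin{equation}\label{total}
a_{i+\ell}\le a_i+b_1\Theta+o(\ve^4),\qquad\Theta=\int_{\{|x|<2\ve^{-1/2}\}}|V+\phi|^p\,m_\ve(x)\,d\sigma(y),
\end{equation}
where $x=\pi^{-1}(y)$.

\medskip
\noindent\textbf{Step 3: averaging.} The Euler--Lagrange equation determines the part of $\Theta$ which is linear in $\phi$:
$$\int V^{p-1}\phi=\sum_t\int\phi v_t^2=\sum_t\mathcal B(v_t,v_t).$$
As $\int V^{p-2}\le C$, Taylor's formula gives
$$\Theta\le\int V^p(1+\ve^3m_3+\ve^4m_4)+p\sum_t\sum_{j=2}^4\ve^j\cA_j(v_t,v_t)+Cp^2\ve^4|\cA_2|^2+o(\ve^4).$$
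We take the expectation of the right-hand side. For fixed $y$, the law of $x$ is invariant under $O(n)$ and under inversion. So $\E m_3=0$ and $\E|x|^4\ge1$, whence $\E m_4\le-\sw/180$ by Lemma \ref{lem:exp}. By Lemma \ref{lem:avg} and Proposition \ref{prop:struct}, the terms with $j=2,3$ have mean zero, and
$$p\sum_t\E\,\cA_4(v_t,v_t)\le\frac{C\sw}n,\qquad p^2\,\E|\cA_2|^2\le\frac{C\sw}{n^2}\Big(\sum_\mu\|u_\mu-Y_\mu\|_*^2\Big)^2\le C\delta^2\sw .$$
Recall that $\int V^p=b_\ell/b_1\ge1$. For each small $\ve$ there is therefore a $\pi$ such that
$$\Theta\le\frac{b_\ell}{b_1}-\sw\,\ve^4\Big(\frac1{180}-\frac Cn-C\delta^2\Big)+o(\ve^4).$$
Choose $\delta$ small and then $L$ large, in terms of $s$ only, so that the bracket is positive. Then \eqref{total} gives $a_{i+\ell}<a_i+b_\ell$. \qed

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Let $L$ be given by Proposition \ref{prop:glue}, increased so that $L>6s+2$. If $n+2<L$, one interval covers the whole range of indexes. So assume that $n+2\ge L$. Then $p>3$, and Lemma \ref{lem:sub} gives
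\begin{equation}\label{eight}
a_{n+2}\le b_{n+2}\le\alpha^pb_1<8b_1 .
\end{equation}
Call $j\in\{1,\dots,n+2\}$ exceptional if \eqref{gap} fails for $k=\kappa+j$. For such a $j$, Corollary \ref{cor:dec} gives
$$a_j=a_i+b_{\ell_1}+\dots+b_{\ell_r},$$
with $r\ge1$ and all the terms attained. Let $\ell=\ell_1\le j$. If we had $a_{i+\ell}<a_i+b_\ell$, adding the other terms by Lemma \ref{lem:sub} would give $a_j<a_j$. So Proposition \ref{prop:glue} forces $2\le\ell<L$. Since $b_\ell$ is attained, $j\ge\ell\ge k_n$, which proves the last assertion of the theorem.

By \cite[Theorem 1.6]{HPP} we have $b_2=2b_1$, so $b_\ell\ge2b_1$. Lemma \ref{lem:sub} then gives
\begin{equation}\label{jump}
a_j\ge a_{j-\ell}+b_\ell\ge a_{j-\ell}+2b_1 .
\end{equation}
Suppose that the exceptional indexes are not covered by three intervals of $L$ consecutive integers. Then there are four of them, $j_1<j_2<j_3<j_4$, with $j_{t+1}\ge j_t+L$. The sequence $(a_j)$ is nondecreasing, so \eqref{jump} gives $a_{j_1}\ge2b_1$ and $a_{j_{t+1}}\ge a_{j_t}+2b_1$. Hence $a_{j_4}\ge8b_1$, which contradicts \eqref{eight}.

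For every index that is not exceptional, Theorem \ref{th:comp} provides a H\"older continuous extremal. \qed

\end{document}
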